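\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ec}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\No}[1]{\|#1\|}

\title{Quadratic BSDEs with jumps: a short proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kazi-Tani, Possama\"i and Zhou on bounded solutions of quadratic backward SDEs with jumps. We truncate the generator and show directly that a subsequence of the resulting solutions is Cauchy. The error between two truncations is controlled by a product of the two integrands, and for a product weak compactness is enough. We need no smallness condition, monotone approximation, comparison theorem or reverse H\"older inequality, and the same argument gives uniqueness. A counterexample shows that the integrability of the generator at the origin must be strengthened in the original statement. We prove the theorem under the condition used in the original proof, and also under a sharp exponential condition.

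\medskip
\noindent{\bf Key words:} BSDEs, jumps, quadratic growth, truncation, weak compactness.

\medskip
\noindent{\bf AMS subject classifications:} 60H10, 60H30.
\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs) go back to Bismut \cite{bis} in the linear case and to Pardoux and Peng \cite{pp} in the Lipschitz case. Jumps were added by Tang and Li \cite{tl}. Given a Brownian motion $B$ and a compensated random measure $\widetilde\mu$, the problem is to find $(Y,Z,U)$ such that
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tg_s(Y_s,Z_s,U_s)\,ds-\int_t^TZ_s\,dB_s-\int_t^T\!\!\int_EU_s(x)\,\widetilde\mu(dx,ds),\quad 0\le t\le T.
\end{equation}
We are interested in a bounded terminal condition $\xi$ and a generator $g$ of quadratic growth in $(z,u)$, as in exponential utility maximization \cite{him,bech,mor}.

Without jumps, Kobylanski \cite{kob} proved existence by monotone approximation, a method later recast by Barrieu and El Karoui \cite{bek}. Tevzadze \cite{tev} solved the equation for small data by a contraction, and then added up small solutions. Briand and Elie \cite{be} used Malliavin calculus to bound $Z$ for smooth data, and then approximated the data.

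With jumps, Kazi-Tani, Possama\"i and Zhou \cite[Theorem 5.1]{kpz} followed Tevzadze's route, for twice differentiable generators; see also \cite{ce}. Their theorem is the subject of this paper. The monotone route was taken in \cite{mor,am,emn,bbk}, and by Fujii and Takahashi \cite{ft}, whose proof is the closest to ours and the most direct that we know for general locally Lipschitz generators. They regularize the generator with three indices, order the solutions by a comparison theorem, and pass to successive monotone limits by Kobylanski's argument. Their stability estimate rests on the reverse H\"older inequality. They then deduce that plainly truncated equations converge as well.

Our aim is to prove this last convergence first, so that the other constructions become unnecessary. Let $Z^n$ come from the equation truncated at level $n$. The usual estimate of the truncation error involves $|Z^n|^2\one_{\{|Z^n|>n\}}$. This is bounded in $L^1$, but nothing says beforehand that it is small. However, when two levels $n<m$ are compared, the error can be evaluated at each point on whichever of $Z^n$ and $Z^m$ is smaller. It is then controlled by
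\[
|Z^n|\,|Z^m|\,\one_{\{|Z^n|>n\}}.
\]
This is linear in $|Z^m|$, so we may replace $|Z^m|$ by a weak limit in $L^2$. What remains is the integral of a fixed function over a small set. This observation (Lemmas \ref{lem:trunc} and \ref{lem:sub}) is, to our knowledge, new in this context. The other steps are versions of known estimates, and we prove them in full. Apart from stochastic calculus, the only result we quote is the solvability of Lipschitz BSDEs.

The proof uses neither the second derivatives nor the quadratic-exponential structure condition assumed in \cite{kpz}. It does use local Lipschitz continuity, so it says nothing about the merely continuous generators of \cite{kob,bek}.

One hypothesis needs a correction. The statement in \cite{kpz} asks only for conditional moments of $\int|g_t(0,0,0)|\,dt$. Its proof treats $g(0,0,0)=0$ and then appeals to the argument of \cite[Corollary 4.2]{kpz}, where this integral is bounded. With conditional moments alone the statement is false (Proposition \ref{prop:cex}). We prove it when the integral is bounded (Theorem \ref{thm}), and also under a sharp exponential moment condition (Proposition \ref{prop:exp}).

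Section \ref{sec:prel} contains the notation and an estimate for linear equations. Section \ref{sec:gen} gives the assumptions and the a priori estimates. The theorem is proved in Section \ref{sec:main}, and Section \ref{sec:zero} deals with $g(0,0,0)$.

\section{Preliminaries}\label{sec:prel}

\subsection{Notations}

We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},\P)$ satisfying the usual conditions. It carries a $d$-dimensional Brownian motion $B$ and an integer-valued random measure $\mu$ on $[0,T]\times E$, in the sense of \cite[II.1.13]{js}. The compensator $\nu_t(\omega,dx)\,dt$ of $\mu$ may be random and of infinite mass. As in \cite{kpz}, we assume that martingales have the predictable representation property with respect to $B$ and $\widetilde\mu:=\mu-\nu\,dt$. We write $\E_\tau$ and $\P_\tau$ for conditioning on $\mathcal F_\tau$. Progressive processes under a $dt$-integral are identified with their predictable versions.

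It is convenient to treat $z$ and $u$ as one variable. We regard $w=(z,u)$ as a real function on the disjoint union $\widehat E:=\{1,\dots,d\}\sqcup E$. Let $\widehat\nu_t$ be the counting measure on $\{1,\dots,d\}$ plus $\nu_t$, and set
\[
\langle w,w'\rangle:=\int_{\widehat E}ww'\,d\widehat\nu_t=z\cdot z'+\int_Euu'\,d\nu_t,\qquad \No{w}^2:=\langle w,w\rangle .
\]
The dependence on $(\omega,t)$ is left implicit. Products such as $ww'$, and the modulus $|w|$, are taken pointwise on $\widehat E$. An \emph{integrand} is a predictable function $W=(Z,U)$ on $\Omega\times[0,T]\times\widehat E$, and we abbreviate
\[
\int W\,dM:=\int Z\,dB+\int\!\!\int_EU\,d\widetilde\mu .
\]
The predictable covariation of $\int W\,dM$ and $\int W'\,dM$ is $\int\langle W,W'\rangle\,dt$.

\subsection{Spaces and norms}

For $p\in\{2,\infty\}$, $\Sc^p$ denotes the c\`adl\`ag adapted processes $Y$ with $\sup_t|Y_t|\in L^p$. Let $\mm:=\widehat\nu_t(de)\,dt\,d\P$, and let $\Hc$ be the Hilbert space of integrands in $L^2(\mm)$. The measure $\mm$ is $\sigma$-finite on the predictable sets, so $\Hc$ contains a strictly positive function $k$. Dividing it by $1+\No{k_t}$, we fix once and for all
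\[
k\in\Hc,\qquad k>0,\qquad \No{k_t}\le1 .
\]

For a process $\rho\ge 0$ we put
\[
\No{\rho}_*^2:=\sup_\tau\Big\|\E_\tau\int_\tau^T\rho_s^2\,ds\Big\|_\infty ,
\]
where $\tau$ runs over the stopping times. If $\No{\rho}_*^2\le K$, Fubini's theorem gives
\begin{equation}\label{energy}
\E\Big(\int_0^T\rho_t^2\,dt\Big)^2=2\,\E\int_0^T\rho_t^2\,\E_t\Big[\int_t^T\rho_s^2\,ds\Big]dt\le2K^2 .
\end{equation}
For an integrand, $\No{W}_*$ is the norm of the process $\No{W_t}$. If it is finite and $U$ is bounded, then $\int Z\,dB$ and $\iint U\,d\widetilde\mu$ are BMO martingales. In the notation of \cite{kpz}, this reads $Z\in\mathbb H^2_{\rm BMO}$ and $U\in\mathbb J^2_{\rm BMO}\cap L^\infty(\nu)$. Conversely, the elements of these two spaces have a finite $\No{\cdot}_*$-norm.

\subsection{Lipschitz and linear equations}

The following result is classical; see \cite[Lemma 2.4]{tl}, and \cite[Proposition 3.2]{bech} for random compensators.

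\begin{Proposition}\label{prop:lip}
Suppose that $|g_t(y,w)-g_t(y',w')|\le c\,(|y-y'|+\No{w-w'})$ for a constant $c$, and that $\xi$ and $\int_0^T|g_t(0,0)|\,dt$ are in $L^2$. Then \eqref{bsde} has a unique solution $(Y,W)\in\Sc^2\times\Hc$.
\end{Proposition}

Its proof is the usual Picard iteration, which uses only the representation property and It\^o's formula. The references take $g(0,0)\in L^2(dt\otimes d\P)$. One reduces to that case by adding $\int_0^tg_s(0,0)\,ds$ to $Y_t$.

Fix $C\ge0$ and $\delta\in(0,\frac12]$. We call $H=(b,\psi)$ \emph{admissible} if $\psi\ge-1+\delta$. If $H$ is admissible and $0\le\chi\le1$, then so is $\chi H$. All our estimates concern equations of the form
\begin{equation}\label{lin}
D_t=D_T+\int_t^T\big(a_sD_s+\langle H_s,V_s\rangle+e_s\big)\,ds-\int_t^TV_s\,dM_s,
\end{equation}
where, throughout, $|a|\le C$ and $H$ is an admissible integrand. The next lemma is the familiar change of measure (see \cite{roy}), in the easy case of a bounded bracket.

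\begin{Lemma}\label{lem:lin}
Let $(D,V)\in\Sc^2\times\Hc$ satisfy \eqref{lin}. Fix $t$, a constant $\kappa$ and a stopping time $\sigma\in[t,T]$ such that $\int_t^\sigma\No{H_s}^2ds\le\kappa$ and $\int_t^\sigma|e_s|\,ds\in L^2$. Then there is a random variable $L>0$ with
\[
\E_t[L]=1,\qquad \E_t[L^2]\le e^{\kappa},\qquad \E_t[L^{-1}]\le e^{\kappa/\delta},
\]
such that
\begin{equation}\label{rep}
e^{Ct}|D_t|\le\E_t\Big[L\Big(e^{C\sigma}|D_\sigma|+\int_t^\sigma e^{Cs}|e_s|\,ds\Big)\Big].
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Ec>0$ be the stochastic exponential of $\int\one_{(t,\sigma]}H\,dM$, and let $L:=\Ec_\sigma$. By It\^o's formula, the drifts of $\Ec^2$ and $\Ec^{-1}$ on $(t,\sigma]$ are respectively
\[
\Ec^2\No{H}^2\qquad\text{and}\qquad \Ec^{-1}\Big(|b|^2+\int_E\frac{\psi^2}{1+\psi}\,d\nu\Big)\le\Ec^{-1}\frac{\No{H}^2}{\delta}.
\]
Hence $\Ec^2\exp(-\int_t^\cdot\No{H}^2)$ and $\Ec^{-1}\exp(-\int_t^\cdot\No{H}^2/\delta)$ are positive supermartingales on $[t,\sigma]$. In particular $\Ec$ is a square integrable martingale, and the three properties of $L$ follow.

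Let $\Gamma_s:=\exp\int_t^sa$ and $X_s:=\Gamma_sD_s+\int_t^s\Gamma_ve_v\,dv$. Then $dX=\Gamma(V\,dM-\langle H,V\rangle\,ds)$, so $\Ec X$ is a local martingale on $[t,\sigma]$. It is a martingale, because both factors have a square integrable supremum. Thus $D_t=\E_t[LX_\sigma]$, and \eqref{rep} follows from $\Gamma_s\le e^{C(s-t)}$.
\end{proof}

\section{Quadratic BSDEs with jumps}\label{sec:gen}

\subsection{The generator}

The generator $g_t(\omega,y,w)$ is defined for $y\in\R$ and $w\in L^2(\widehat\nu_t)$, and we write $g^0_t:=g_t(0,0)$. As in \cite{kpz}, the generator and its slopes are understood to be predictable along predictable arguments.

\begin{Assumption}\label{ass}
{\rm(i)} $|g_t(y,w)-g_t(y',w)|\le C|y-y'|$ for all $(\omega,t,y,y',w)$.

\noindent{\rm(ii)} There are a constant $\theta>0$ and a predictable process $r\ge0$ with $\No{r}_*<\infty$ such that every $(\omega,t,y,w,w')$ has an admissible slope $H$ satisfying
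\[
g_t(y,w)-g_t(y,w')=\langle H,w-w'\rangle,\qquad \No{H}\le r_t+\theta\big(\No{w}+\No{w'}\big).
\]
\end{Assumption}

\begin{Remark}\label{rem:kpz}
This follows from Assumption 5.1 of \cite{kpz}. That assumption contains (i), asks $g$ to be twice differentiable in $z$ and in $u$, and includes the bounds
\[
|D_zg|\le\bar r_t+\theta|z|,\qquad |D_ug|\le m_t+\theta|u|,\qquad D_ug(x)\ge C_1(1\wedge|x|),
\]
with $\bar r\in\mathbb H^2_{\rm BMO}$, $m\in\mathbb J^2_{\rm BMO}$ and $C_1\ge-1+\delta$. We may decrease $\delta$ so that $\delta\le\frac12$. Then (ii) holds with $r_t=|\bar r_t|+\No{m_t}_{L^2(\nu_t)}$ and $H=(b,\psi)$, where
\[
b=\int_0^1D_zg_t\big(y,z'+s(z-z'),u\big)\,ds,\qquad \psi=\int_0^1D_ug_t\big(y,z',u'+s(u-u')\big)\,ds .
\]
The other hypothesis of their theorem, Assumption 3.1 of \cite{kpz}, is not needed before Section \ref{sec:zero}.
\end{Remark}

\subsection{A priori estimate and stability}

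We first show that a bound on $Y$ gives a BMO bound on $W$. The exponential test function is the usual one; see \cite{him,mor} and \cite[Lemma 3.1]{kpz}. For $\lambda>0$, set
\[
J_\lambda(w):=\frac\lambda2|z|^2+\frac1\lambda\int_E\big(e^{\lambda u}-1-\lambda u\big)\,d\nu_t .
\]

\begin{Lemma}\label{lem:bmo}
Let $(Y,W)\in\Sc^\infty\times\Hc$ satisfy \eqref{lin}, with $\No{H}\le r+\theta\No{W}$. Let $A$ be a constant such that $|Y|\le A$ and $\E_\tau\int_\tau^T|e_s|\,ds\le A$ for all $\tau$. Then $|U|\le2A$ $\mm$-a.e., and $\No{W}_*$ is bounded in terms of $A,C,T,\theta,\delta$ and $\No{r}_*$ only.
\end{Lemma}

\begin{proof}
At each atom of $\mu$, $U$ is a jump of $Y$. So the predictable set $\{|U|>2A\}$ is not charged by $\mu$, nor therefore by its compensator.

Maximizing over $s$ and using $\log(1+p)\le p$, one finds $ps\le e^s-1-s+p^2$ for $p\ge-1$. We take $p=\psi/(1-\delta)$ and $s=\lambda U$, and we apply Young's inequality to $b\cdot Z$. This gives
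\[
\langle H,W\rangle\le(1-\delta)J_\lambda(W)+\frac2\lambda\No{H}^2 .
\]
For $\lambda\ge1$, convexity and Taylor's formula give $J_\lambda(W)\ge J_1(W)\ge\frac12e^{-2A}\No{W}^2$. With $c:=\delta e^{-2A}/4$ and $\lambda:=1\vee(4\theta^2/c)$, we obtain
\[
J_\lambda(W)-\langle H,W\rangle\ge2c\No{W}^2-\frac4\lambda\big(r^2+\theta^2\No{W}^2\big)\ge c\No{W}^2-4r^2 .
\]
The drift of $e^{\lambda Y}$ is $\lambda e^{\lambda Y}(J_\lambda(W)-\langle H,W\rangle-aY-e)$, and its martingale part is square integrable. Hence
\[
\lambda c\,e^{-\lambda A}\,\E_\tau\int_\tau^T\No{W_s}^2ds\le e^{\lambda A}+\lambda e^{\lambda A}\big(4\No{r}_*^2+CAT+A\big).\qedhere
\]
\end{proof}

The next lemma is a qualitative form of the stability estimates of \cite{bc} and \cite[Lemma 3.3]{ft}. Those rely on the reverse H\"older inequality. For our purpose a single stopping time of John--Nirenberg type (compare \cite{kaz}) is enough.

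\begin{Lemma}\label{lem:stab}
For $j\ge1$, let $(D^j,V^j)\in\Sc^\infty\times\Hc$ satisfy \eqref{lin} with coefficients $(a^j,H^j,e^j)$ and $D^j_T=0$. Suppose that the $D^j$ are uniformly bounded, and that there are a constant $K>0$ and processes $\rho^j,h^j\ge0$ with
\[
\No{H^j}\le\rho^j,\qquad|e^j|\le\rho^jh^j,\qquad\No{\rho^j}_*^2\le K,\qquad\E\int_0^T(h^j_s)^2ds\to0 .
\]
Then $(D^j,V^j)\to0$ in $\Sc^2\times\Hc$.
\end{Lemma}

\begin{proof}
We drop the index $j$; all limits are as $j\to\infty$. The variables $S:=\sup_te^{Ct}|D_t|$ are uniformly bounded. Call $\ell\ge0$ \emph{good} if $(S-\ell)^+\to0$ in probability. Large $\ell$ are good. We show that if $\ell$ is good, so is $(1-\eta)\ell$, where $\eta:=\frac14e^{-2K/\delta}$.

Fix $t$, let $\sigma:=\inf\{s\ge t:\int_t^s\rho^2\ge2K\}\wedge T$, and take $L$ from Lemma \ref{lem:lin} with $\kappa=2K$. By Markov's inequality, $\P_t(\sigma=T)\ge\frac12$. By the Cauchy--Schwarz inequality,
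\[
\E_t\big[L\one_{\{\sigma=T\}}\big]\ge\P_t(\sigma=T)^2\big/\E_t[L^{-1}]\ge\eta .
\]
Since $D_T=0$,
\[
e^{C\sigma}|D_\sigma|+\int_t^\sigma e^{Cs}|e_s|\,ds\le\ell\one_{\{\sigma<T\}}+X,\qquad X:=(S-\ell)^++e^{CT}\Big(2K\int_0^Th_s^2\,ds\Big)^{1/2}.
\]
Thus \eqref{rep} gives $e^{Ct}|D_t|\le(1-\eta)\ell+e^K(\E_t[X^2])^{1/2}$, and by right continuity
\[
S\le(1-\eta)\ell+e^K\sup_t\big(\E_t[X^2]\big)^{1/2}.
\]
Now $\E[X^2]\to0$, so the supremum tends to $0$ in probability by Doob's maximal inequality. Hence $(1-\eta)\ell$ is good. Iterating, $S\to0$ in probability, and therefore in $L^4$.

Finally, It\^o's formula for $D^2$ gives $\No{V}_\Hc^2\le2\,\E\int_0^T|D|\,(C|D|+\rho\No{V}+\rho h)\,ds$. By Young's inequality,
\[
\tfrac12\No{V}_\Hc^2\le\E\Big[S^2\Big(2CT+3\int_0^T\rho_s^2\,ds\Big)\Big]+\E\int_0^Th_s^2\,ds ,
\]
and this tends to $0$ by \eqref{energy} and the Cauchy--Schwarz inequality.
\end{proof}

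\section{Existence and uniqueness for a bounded terminal condition}\label{sec:main}

We truncate $w$ pointwise on $\widehat E$, which preserves admissibility of the slopes. Set
\[
k^n:=nk\one_{\{r\le n\}},\qquad \pi_nw:=(-k^n)\vee(w\wedge k^n).
\]
The levels $k^n$ increase to $+\infty$ $\mm$-a.e. Moreover $\No{\pi_nw}\le n\wedge\No{w}$, and $\pi_nw=0$ on $\{r>n\}$. The two following lemmas are the heart of the proof.

\begin{Lemma}\label{lem:trunc}
For $n\le m$ and $W,W'\in\Hc$, there are predictable functions $\chi$ and $R$ such that
\[
\pi_nW-\pi_mW'=\chi\,(W-W')+R,\qquad0\le\chi\le1,\qquad R^2\le|W|\,|W'|\,\one_{\{|W|>k^n\}} .
\]
\end{Lemma}

\begin{proof}
At each point, let $x$ be whichever of $W,W'$ has the smaller modulus, and set $R:=\pi_nx-\pi_mx$. Then $|R|\le|x|\one_{\{|x|>k^n\}}$, which gives the bound on $R^2$. The difference $\pi_nW-\pi_mW'-R$ equals $\pi_mW-\pi_mW'$ if $x=W$, and $\pi_nW-\pi_nW'$ if $x=W'$. Both have the form $\chi(W-W')$, since truncations are nondecreasing and $1$-Lipschitz.
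\end{proof}

\begin{Lemma}\label{lem:sub}
Let $(W^n)$ be bounded in $\Hc$, and let $I_n:=\{|W^n|>k^n\}$. There are indices $n_1<n_2<\cdots$ such that
\[
\lim_{i\to\infty}\ \sup_{j>i}\int_{I_{n_i}}|W^{n_i}|\,|W^{n_j}|\,d\mm=0 .
\]
\end{Lemma}

\begin{proof}
Restrict all indices to a subsequence along which $|W^n|$ converges weakly in $\Hc$, to $G\ge0$ say. For fixed $n$,
\begin{equation}\label{weak}
\lim_{m\to\infty}\int_{I_n}|W^n|\,|W^m|\,d\mm=\int_{I_n}|W^n|\,G\,d\mm\le\No{W^n}_\Hc\,\No{G\one_{I_n}}_\Hc=:\varepsilon_n .
\end{equation}
We have
\[
\int_{I_n}k^2\,d\mm\le\frac{\No{W^n}_\Hc^2}{n^2}+\int_{\{r>n\}}k^2\,d\mm\longrightarrow0 .
\]
The finite measure $G^2\mm$ is absolutely continuous with respect to $k^2\mm$, so $\varepsilon_n\to0$. Given $n_i$, it remains to choose $n_{i+1}>n_i$ so large that, for $n=n_i$ and all $m\ge n_{i+1}$, the first integral in \eqref{weak} is at most $\varepsilon_{n_i}+1/i$.
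\end{proof}

\begin{Remark}
The lemma says that different terms of the subsequence cannot concentrate in the same place. This phenomenon is familiar from the subsequence splitting of Kadec and Pe{\l}czy\'nski \cite{kp}. Weak compactness also appears in \cite{kob}, where it is used after monotonicity has given the convergence of $Y^n$. Here it is what gives that convergence.
\end{Remark}

\begin{Theorem}\label{thm}
Let Assumption \ref{ass} hold, and let $\xi$ and $\int_0^T|g^0_t|\,dt$ be bounded. Then \eqref{bsde} has a unique solution $(Y,W)\in\Sc^\infty\times\Hc$. It satisfies
\[
|Y|\le A:=e^{CT}\Big(\No{\xi}_\infty+\Big\|\int_0^T|g^0_t|\,dt\Big\|_\infty\Big),\qquad|U|\le2A,\qquad\No{W}_*<\infty .
\]
In particular $(Y,Z,U)\in\Sc^\infty\times\mathbb H^2_{\rm BMO}\times\big(\mathbb J^2_{\rm BMO}\cap L^\infty(\nu)\big)$.
\end{Theorem}

\begin{proof}
{\bf Step 1: the truncated equations.} By Assumption \ref{ass}, the generator $g_t(y,\pi_nw)$ is Lipschitz, with constant $(1+2\theta)n$ in $w$. Proposition \ref{prop:lip} gives $(Y^n,W^n)\in\Sc^2\times\Hc$ such that
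\begin{equation}\label{trunc}
Y^n_t=\xi+\int_t^Tg_s(Y^n_s,\pi_nW^n_s)\,ds-\int_t^TW^n_s\,dM_s .
\end{equation}
Write $\pi_nW^n=\chi W^n$, with $0\le\chi\le1$ and $\chi=0$ on $\{r>n\}$. If $H$ is the slope between $\pi_nW^n$ and $0$, then
\[
g(Y^n,\pi_nW^n)=aY^n+\langle\chi H,W^n\rangle+g^0,\qquad\No{\chi H}\le\big(r+\theta\No{W^n}\big)\wedge(1+\theta)n ,
\]
with $|a|\le C$. So $(Y^n,W^n)$ satisfies an equation \eqref{lin}. Lemma \ref{lem:lin} with $\sigma=T$ gives $|Y^n|\le A$, and then Lemma \ref{lem:bmo} gives $\sup_n\No{W^n}_*<\infty$. In particular $(W^n)$ is bounded in $\Hc$.

\medskip\noindent{\bf Step 2: a Cauchy subsequence.} Take $(n_i)$ from Lemma \ref{lem:sub}. For $n=n_i<m=n_j$, put $D:=Y^n-Y^m$ and $V:=W^n-W^m$. Let $H$ now be the slope between $\pi_nW^n$ and $\pi_mW^m$. By Lemma \ref{lem:trunc},
\[
g(Y^n,\pi_nW^n)-g(Y^m,\pi_mW^m)=aD+\langle\chi H,V\rangle+\langle H,R\rangle ,
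\]
with $|a|\le C$ and
\[
\No{H}\le\rho:=r+\theta\big(\No{W^n}+\No{W^m}\big),\qquad\No{R}_\Hc^2\le\int_{I_n}|W^n|\,|W^m|\,d\mm .
\]
By Step 1, $D$ and $\No{\rho}_*$ are bounded uniformly in $n$ and $m$. Hence Lemma \ref{lem:stab}, with $h=\No{R}$, applies along every sequence of pairs $i<j$ with $i\to\infty$. It follows that $(Y^{n_i},W^{n_i})$ is Cauchy in $\Sc^2\times\Hc$. Let $(Y,W)$ be its limit, so that $|Y|\le A$.

\medskip\noindent{\bf Step 3: passage to the limit.} Along $n=n_i$, dominated convergence gives
\[
\No{\pi_nW^n-W}_\Hc\le\No{W^n-W}_\Hc+\No{\pi_nW-W}_\Hc\to0 .
\]
Moreover,
\[
|g(Y^n,\pi_nW^n)-g(Y,W)|\le C|Y^n-Y|+\big(r+\theta\No{W^n}+\theta\No{W}\big)\No{\pi_nW^n-W} ,
\]
which tends to $0$ in $L^1(dt\otimes d\P)$ by the Cauchy--Schwarz inequality. Every term of \eqref{trunc} therefore converges, and $(Y,W)$ solves \eqref{bsde}.

\medskip\noindent{\bf Step 4: bounds and uniqueness.} Any solution in $\Sc^\infty\times\Hc$ satisfies \eqref{lin} with $e=g^0$ and $\No{H}\le r+\theta\No{W}$. Lemma \ref{lem:bmo} thus gives $\No{W}_*<\infty$ for any such solution, and $|U|\le2A$ for ours. The difference of two solutions satisfies \eqref{lin} with zero terminal value, $e=0$ and $\No{H}_*<\infty$. It vanishes by Lemma \ref{lem:stab}, applied to a constant sequence.
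\end{proof}

\begin{Remark}
The bound $A$ does not depend on $(\theta,\delta,r)$. For existence, it therefore suffices that Assumption \ref{ass} hold when $|u|,|u'|\le2A$: apply the theorem to $g_t(y,z,(-2A)\vee(u\wedge2A))$. This covers generators that are exponential in $u$, such as $J_\gamma(w)$.
\end{Remark}

\section{On the integrability of the generator at the origin}\label{sec:zero}

Besides measurability, Assumption 3.1 of \cite{kpz} consists of a growth condition and a moment condition. The first is
\begin{equation}\label{growth}
-\alpha_t-\beta|y|-J_\gamma(-w)\le g_t(y,w)-g^0_t\le\alpha_t+\beta|y|+J_\gamma(w),
\end{equation}
for constants $\beta\ge0$, $\gamma>0$ and a process $\alpha\ge0$. The second, in its strongest reading, is
\begin{equation}\label{mom}
\sup_\tau\Big\|\E_\tau\Big[\Big(\int_\tau^T\big(\alpha_s+|g^0_s|\big)\,ds\Big)^p\Big]\Big\|_\infty<\infty\qquad\text{for all }p\ge1 .
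\end{equation}
These conditions cannot replace the boundedness of $\int_0^T|g^0_t|\,dt$, even without jumps.

\begin{Proposition}\label{prop:cex}
There is a generator satisfying Assumptions 3.1 and 5.1 of \cite{kpz} for which \eqref{bsde} has no solution with $\xi=0$.
\end{Proposition}

\begin{proof}
Take $T=d=1$, $\mu=0$ and the Brownian filtration. Let $t_i:=1-2^{-i}$, let $\Omega_0:=\Omega$, and let $\Omega_i$ be the event that $B_{t_0}<B_{t_1}<\dots<B_{t_i}$. Define
\[
f:=\sum_{i\ge0}2^{i+1}\one_{\Omega_i}\one_{(t_i,t_{i+1}]},\qquad g_t(y,z):=f_t+\tfrac12z^2 .
\]
The variable $F:=\int_0^1f_t\,dt=\sum_i\one_{\Omega_i}$ satisfies $\P(F=i)=2^{-i}$ for $i\ge1$. So it has moments of all orders, but $\E[e^F]=\infty$.

On $\{t_i\le\tau<t_{i+1}\}$ we have $\int_\tau^1f_t\,dt\le1+F_i$, where $F_i$ is defined like $F$ from the increments of $B$ after $t_{i+1}$. The variable $F_i$ is independent of $\mathcal F_{t_{i+1}}$ and has the law of $F$. This gives \eqref{mom} for any constant $\alpha$. The remaining assumptions clearly hold, with $\gamma=\theta=1$.

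If $(Y,Z)$ were a solution, then $\exp(Y_t+\int_0^tf_s\,ds)$ would be a positive local martingale. We would get $\E[e^F]\le e^{Y_0}<\infty$, a contradiction.
\end{proof}

Under the growth condition, the theorem does extend to an unbounded $\int_0^T|g^0_t|\,dt$ if the missing exponential moment is assumed.

\begin{Proposition}\label{prop:exp}
Let Assumption \ref{ass} and \eqref{growth} hold, let $f:=\alpha+|g^0|$, and suppose that
\begin{equation}\label{expm}
\Lambda:=\sup_\tau\Big\|\E_\tau\exp\Big(\gamma\int_\tau^Tf_s\,ds\Big)\Big\|_\infty<\infty .
\end{equation}
Then for every bounded $\xi$, \eqref{bsde} has a unique solution in $\Sc^\infty\times\Hc$. Moreover $U$ is bounded and $\No{W}_*<\infty$.
\end{Proposition}

\begin{proof}
Condition \eqref{expm} implies \eqref{mom}. So Proposition \ref{prop:lip} applies to \eqref{trunc}, and $e=g^0$ is allowed in Lemma \ref{lem:bmo}. Only the uniform bound on $Y^n$ needs a new proof, for which we use the standard exponential estimate (compare \cite{bek,ft}).

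Each $Y^n$ is bounded, by \eqref{rep} with $\sigma=T$ and the Cauchy--Schwarz inequality. Let $\varphi(t):=\No{\sup_{s\ge t}|Y^n_s|}_\infty$. Since $J_\gamma(\pm\pi_nw)\le J_\gamma(\pm w)$, It\^o's formula and \eqref{growth} show that the two processes
\[
\exp\Big(\pm\gamma Y^n_s+\gamma\int_0^s\big(f_v+\beta\varphi(v)\big)\,dv\Big)
\]
are local submartingales. They are dominated by a multiple of $\exp(\gamma\int_0^Tf)\in L^1$, so they are submartingales. Therefore
\[
|Y^n_t|\le\No{\xi}_\infty+\frac{\log\Lambda}\gamma+\beta\int_t^T\varphi(s)\,ds .
\]
The right-hand side is nonincreasing in $t$, so it also bounds $\varphi(t)$. Gronwall's lemma then bounds $\varphi$ independently of $n$.
\end{proof}

Condition \eqref{expm} is sharp, including the constant $\gamma$. Indeed, take $g=f_t+\frac\gamma2|z|^2$ with $f\ge0$ and no jumps. If a bounded solution exists, then $\exp(\gamma Y_t+\gamma\int_0^tf_s\,ds)$ is a supermartingale, and so $\Lambda\le\exp(2\gamma\No{Y}_{\Sc^\infty})$.

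Finally, with no condition at all on $g^0$, solvability does not depend on the terminal condition.

\begin{Corollary}
Let Assumption \ref{ass} hold. If \eqref{bsde} has a solution with $Y\in\Sc^\infty$ and $\No{W}_*<\infty$ for one bounded terminal condition, then it has one for every bounded terminal condition.
\end{Corollary}

\begin{proof}
Let $(\bar Y,\bar W)$ be the given solution. The generator $g_t(\bar Y_t+y,\bar W_t+w)-g_t(\bar Y_t,\bar W_t)$ vanishes at the origin, and it satisfies Assumption \ref{ass} with $r+2\theta\No{\bar W}$ in place of $r$. Apply Theorem \ref{thm} to it with terminal condition $\xi-\bar Y_T$, and add $(\bar Y,\bar W)$ to the result.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{am} F. Antonelli, C. Mancini (2016). Solutions of BSDE's with jumps and quadratic/locally Lipschitz generator. \emph{Stochastic Process. Appl.} 126, 3124--3144.

\bibitem{bek} P. Barrieu, N. El Karoui (2013). Monotone stability of quadratic semimartingales with applications to unbounded general quadratic BSDEs. \emph{Ann. Probab.} 41, 1831--1863.

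\bibitem{bech} D. Becherer (2006). Bounded solutions to backward SDE's with jumps for utility optimization and indifference hedging. \emph{Ann. Appl. Probab.} 16, 2027--2054.

\bibitem{bbk} D. Becherer, M. B\"uttner, K. Kentia (2019). On the monotone stability approach to BSDEs with jumps: extensions, concrete criteria and examples. In \emph{Frontiers in Stochastic Analysis: BSDEs, SPDEs and their Applications}, Springer. arXiv:1607.06644.

\bibitem{bis} J.-M. Bismut (1973). Conjugate convex functions in optimal stochastic control. \emph{J. Math. Anal. Appl.} 44, 384--404.

\bibitem{bc} Ph. Briand, F. Confortola (2008). BSDEs with stochastic Lipschitz condition and quadratic PDEs in Hilbert spaces. \emph{Stochastic Process. Appl.} 118, 818--838.

\bibitem{be} Ph. Briand, R. Elie (2013). A simple constructive approach to quadratic BSDEs with or without delay. \emph{Stochastic Process. Appl.} 123, 2921--2939.

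\bibitem{ce} S. N. Cohen, R. J. Elliott (2015). \emph{Stochastic Calculus and Applications}, 2nd ed. Birkh\"auser.

\bibitem{emn} N. El Karoui, A. Matoussi, A. Ngoupeyou (2016). Quadratic exponential semimartingales and application to BSDEs with jumps. arXiv:1603.06191.

\bibitem{ft} M. Fujii, A. Takahashi (2018). Quadratic-exponential growth BSDEs with jumps and their Malliavin's differentiability. \emph{Stochastic Process. Appl.} 128, 2083--2130. arXiv:1512.05924.

\bibitem{him} Y. Hu, P. Imkeller, M. M\"uller (2005). Utility maximization in incomplete markets. \emph{Ann. Appl. Probab.} 15, 1691--1712.

\bibitem{js} J. Jacod, A. N. Shiryaev (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.

\bibitem{kp} M. I. Kadec, A. Pe{\l}czy\'nski (1962). Bases, lacunary sequences and complemented subspaces in the spaces $L_p$. \emph{Studia Math.} 21, 161--176.

\bibitem{kaz} N. Kazamaki (1994). \emph{Continuous Exponential Martingales and BMO}. Lecture Notes in Math. 1579, Springer.

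\bibitem{kpz} N. Kazi-Tani, D. Possama\"i, C. Zhou (2015). Quadratic BSDEs with jumps: a fixed-point approach. \emph{Electron. J. Probab.} 20, 1--28. The statements quoted here are those of arXiv:1208.5581.

\bibitem{kob} M. Kobylanski (2000). Backward stochastic differential equations and partial differential equations with quadratic growth. \emph{Ann. Probab.} 28, 558--602.

\bibitem{mor} M.-A. Morlais (2009). Utility maximization in a jump market model. \emph{Stochastics} 81, 1--27.

\bibitem{pp} E. Pardoux, S. Peng (1990). Adapted solution of a backward stochastic differential equation. \emph{Systems Control Lett.} 14, 55--61.

\bibitem{roy} M. Royer (2006). Backward stochastic differential equations with jumps and related non-linear expectations. \emph{Stochastic Process. Appl.} 116, 1358--1376.

\bibitem{tl} S. Tang, X. Li (1994). Necessary conditions for optimal control of stochastic systems with random jumps. \emph{SIAM J. Control Optim.} 32, 1447--1475.

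\bibitem{tev} R. Tevzadze (2008). Solvability of backward stochastic differential equations with quadratic growth. \emph{Stochastic Process. Appl.} 118, 503--515.

\end{thebibliography}

\end{document}
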